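\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{The lifetime of midisuperspace foam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlip has argued from a WKB probability current that a spherically symmetric foam of expanding and contracting layers can trap the wave function and hide a large cosmological constant. But for how long? I answer this question in a layered dust-time midisuperspace, with an explicit inner product and no WKB approximation. The longest time for which any state keeps $N$ layers trapped is $\exp[B+O(\sqrt B+\ln N)]$ Hubble times, where $B$ is the smallest tunneling action in the foam. For any $\Lambda>0$, elongating the layers makes $B$ as large as we wish. I construct wave packets whose average expansion stays of order $N^{-1/2}$ for exponentially long times. Layers less than $2000$ Planck lengths long can hide a Planck scale $\Lambda$ for much longer than the age of the Universe.
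\end{abstract}

\section{Foam and the cosmological constant}\label{s1}

Vacuum energy ought to gravitate, and standard estimates make it gravitate far too strongly \cite{Martin}. Carlip has proposed that the estimates may be right, and that the resulting cosmological constant is concealed by Wheeler's spacetime foam \cite{Wheeler,Carlip1}. If space is a patchwork of tiny regions, some growing and some shrinking, its average expansion can be small even when $\Lambda$ is huge.

The hard part is keeping it small. Wang and Unruh objected that the classical argument depends on a choice of lapse, and that freely falling observers would still see the volume run away \cite{WU}. In a later quantum treatment, Carlip studied spherically symmetric foam with dust as a clock \cite{Carlip2,Carlip3}. He found that layers of opposite sign nearly cancel in the probability current of stationary WKB states, and inferred that the wave function can be trapped for a long time. That analysis gives no lifetime, and it leaves the inner product and the construction of wave packets open.

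So how long can foam last? I will answer this in a model with the same symmetry, topology, and dust action, regularized by keeping a finite but arbitrary number $N$ of layers. Let $H=\sqrt{\Lambda/3}$, and let $T_*$ be the longest proper time for which any state keeps the foam trapped. The answer is
\begin{equation}
\ln (HT_*)=B+O(\sqrt B+\ln N), \label{main}
\end{equation}
where $B$ is an explicit function of $\Lambda$ and the shape of the layers. The lower bound comes from states that hide $\Lambda$, in the sense that their volume is constant up to fluctuations of relative size $O(N^{-1/2})$. The upper bound holds for every state, entangled or not.

Several ingredients are borrowed. Kiefer and Schmitz quantized a single dust shell and found a unitary bounce \cite{KS}, and Cafaro and Soltani assembled independent shells into a many-shell model \cite{CS}. Lattice Wheeler-DeWitt states for dust with $\Lambda>0$ appear in \cite{FGK}. Tunneling through the curvature barrier of a homogeneous universe goes back at least to Vilenkin \cite{Vilenkin}, and metastable homogeneous universes are discussed in \cite{dustlife,LM}. The picture of space as a collection of oscillating ``microcyclic'' universes is due to Wang and Unruh, who used a negative $\Lambda$ \cite{WU2}. My tools are Liouville-Green estimates \cite{Olver}, Agmon's identity \cite{Agmon}, and the relation between spectral densities and sojourn times \cite{Kato,Lavine}. What is new is the two-sided bound (\ref{main}) for inhomogeneous foam, together with a proof that a positive $\Lambda$ of any size can be hidden.

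\section{Layered midisuperspace}\label{s2}

Take space to be $S^2\times S^1$, and let $T$ be proper time along a congruence of irrotational dust \cite{BK,HP}. In comoving coordinates,
\begin{equation}
ds^2=-dT^2+h^2d\psi^2+f^2d\Omega^2 ,
\end{equation}
and the Lagrangian is
\begin{equation}
L=\frac1{2G}\int d\psi\left(-h\dot f^2-2f\dot f\dot h+h+\frac{f'^2}{h}-3H^2hf^2\right). \label{L0}
\end{equation}
As in \cite{HP}, the Hamiltonian constraint is solved for the local dust density, and only the momentum constraint remains.

Here I depart from \cite{Carlip2,Carlip3}, where the dust density is taken to be uniform. With that choice the position-dependent modes of the Hamiltonian constraint survive. They generate deformations with any lapse $n$ satisfying $\int n\,d\mathrm{vol}=0$, and these change the volume by $\int nK\,d\mathrm{vol}$, where $K$ is the expansion. The volume is then not an observable. With the density left free it is one, and it is the volume seen by the freely falling observers of \cite{WU}. The results below concern this version of the model, not the Wheeler-DeWitt equation of \cite{Carlip3} itself.

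The momentum constraint says that the slope $w=f'/h$ is independent of $T$, so each profile $w(\psi)$ labels a sector of the theory. Substituting $h=f'/w$ in (\ref{L0}) gives
\begin{equation}
L=\frac1{2G}\int d\psi\left\{\frac1w\,\partial_\psi\!\left(-f\dot f^2+f-H^2f^3\right)+wf'\right\}. \label{L1}
\end{equation}
Wherever $w$ and $w'$ are nonzero, the Euler-Lagrange equation is the usual Einstein equation for a dust shell,
\begin{equation}
2f\ddot f+\dot f^2+1-w^2-\Lambda f^2=0. \label{LTB}
\end{equation}

To regularize, take $w$ to be a step function with nonzero values $w_1,\dots,w_N$, indexed cyclically, with $w_{j-1}\ne w_j$. Layer $j$ is then a truncated cone joining spheres of areal radii $R_j$ and $R_{j+1}$. The numbers $(w_j,R_j)$ are diffeomorphism invariant and determine the spatial geometry, and any smooth spherically symmetric geometry can be approximated in this way. Within each layer the integrand of (\ref{L1}) is a total derivative, so
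\begin{equation}
L=-\sum_j\frac{c_j}{2G}\left(R_j\dot R_j^2-k_jR_j+H^2R_j^3\right),\qquad
c_j=\frac1{w_{j-1}}-\frac1{w_j},\quad k_j=1-w_{j-1}w_j . \label{L2}
\end{equation}
The interfaces decouple, and each obeys (\ref{LTB}) with $1-w^2$ replaced by $k_j$. I will assume $k_j>0$, since otherwise interface $j$ sees no barrier.

The volume used in \cite{Carlip2} is
\begin{equation}
V=4\pi\int d\psi\,hf^2=\frac{4\pi}3\sum_jc_jR_j^3 .
\end{equation}
The sign of $h$ flips in a layer whose bounding spheres have crossed. I will therefore also use the geometric volume $V_g=\frac{4\pi}{3}\sum_j|R_{j+1}^3-R_j^3|/|w_j|$, which agrees with $V$ when there are no crossings.

Now set $\ell_P^2=G\hbar$, $s_j=\operatorname{sgn}c_j$, and
\begin{equation}
R_j^*=\frac{\sqrt{k_j}}{H},\qquad x_j=\left(\frac{R_j}{R_j^*}\right)^{3/2},\qquad
B_j=\frac{2|c_j|k_j^{3/2}}{\Lambda\ell_P^2}. \label{B}
\end{equation}
Term $j$ of (\ref{L2}) becomes $-\frac34s_j\hbar HB_j\,[\,4\dot x_j^2/9H^2-U(x_j)]$, where
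\begin{equation}
U(x)=x^{2/3}-x^2 .
\end{equation}
With the Laplace-Beltrami ordering, the Schr\"odinger equation is
\begin{equation}
i\frac{\partial\Psi}{\partial T}=-\sum_js_j\frac{3H}{4B_j}A_j\Psi,\qquad
A_j=-\frac{\partial^2}{\partial x_j^2}+B_j^2U(x_j). \label{Sch}
\end{equation}
The Hilbert space is $L^2(\mathbb R_+^N,d^Nx)$. I impose DeWitt's condition $\Psi=0$ at $x_j=0$, which replaces each crunch by a bounce \cite{KS}. In these variables,
\begin{equation}
V=\sum_js_jv_jx_j^2,\qquad v_j=\frac{2\pi\ell_P^2B_j}{H},\qquad
\dot V=3\pi i\ell_P^2\sum_j(x_j\partial_j+\partial_jx_j). \label{Vdot}
\end{equation}

The potential $U$ vanishes at $0$ and $1$, has a single maximum $U_{\max}=2/\sqrt{27}$ at $x=3^{-3/4}$, and is negative for $x>1$. Thus $R_j^*$ is the outer edge of a barrier. We will need the elementary integrals
\begin{equation}
2\int_x^1\sqrt U\,dx'=(1-x^{4/3})^{3/2},\qquad\int_0^1\frac{dx}{\sqrt U}=\frac{3\pi}4 . \label{ints}
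\end{equation}
The first identifies $B_j$ as the tunneling action at zero energy.

The simplest foam is a string of beads, with $N\ge4$ even and $w_j=(-1)^jw$. Bulges ($c_j>0$) alternate with necks ($c_j<0$), and all have
\begin{equation}
B=\frac{4(1+w^2)^{3/2}}{w\,\Lambda\ell_P^2}. \label{bead}
\end{equation}
For small $w$ the beads are long and thin, and $B$ is large even if $\Lambda\ell_P^2\sim1$. In the same regime the coefficient $k_j=1+w^2$ differs only by $O(w^2)$ from its value in (\ref{LTB}) for any slope between $-w$ and $w$.

\section{Stationary states}\label{s3}

Consider one interface. Drop the index $j$, and write $W=B^2U$ and $A=-\partial_x^2+W$. I will use one standard fact \cite[ch.~V]{Titchmarsh}. Suppose that a continuous potential satisfies $W\to-\infty$, $W'<0$, and $W'=O(|W|^\alpha)$ with $\alpha<3/2$ at large $x$, that $W''$ is eventually of one sign, and that $\int^\infty|W|^{-1/2}dx=\infty$. Then the Dirichlet operator $A$ is self-adjoint, with simple absolutely continuous spectrum filling $\mathbb R$. The real solutions of $Au_E=Eu_E$ with
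\begin{equation}
u_E(0)=0,\qquad\lim_{x\to\infty}\left(q^{1/2}u_E^2+q^{-1/2}u_E'^2\right)=\frac1\pi,\qquad q=E-W, \label{norm}
\end{equation}
define a unitary map $\chi\mapsto\int u_E\chi\,dx$ onto $L^2(\mathbb R,dE)$. Our potential meets these conditions.

The dynamics will be controlled by bounds on $u_E$ that hold at all energies, resonant or not.

\begin{lemma}\label{l1}
Let $B\ge30$. For every real $E$,
\begin{align}
&u_E(x)^2\le B^{10}\exp\left\{B(1-x^{4/3})^{3/2}\right\} &&(0\le x\le1), \label{in}\\
&\int_1^Xu_E^2\,dx\le\frac1B\left(4+\frac12\ln X\right) &&(X\ge1). \label{out}
\end{align}
\end{lemma}

\begin{proof}
Write $u=u_E$, so $u''=-qu$. For $x\ge1$ we have $\frac43B^2x\le q'\le2B^2x$ and $0<q''\le\frac53q'$. Let $b=1$ if $E>0$, and let $b$ be the zero of $q$ in $[1,\infty)$ if $E\le0$. Put $y=b+1$. Integrating the bounds on $q'$ gives
\begin{equation}
q(x)\ge\tfrac23B^2(x^2-b^2)\quad(x\ge b),\qquad B^2y\le q(y)\le\max(E,0)+3B^2b . \label{qb}
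\end{equation}
In particular $q'(y)\le2q(y)$.

\emph{The far region.} For $x\ge y$, set $a=q^{-1/4}$, $z_1=u/a$, and $z_2=a^2z_1'$. Then $z_2'=-z_1/a^2-aa''z_1$, so $Q=z_1^2+z_2^2$ obeys $|Q'|\le|aa''|Q$. By (\ref{norm}), $Q\to1/\pi$. Since $aa''=\frac5{16}q'^2q^{-5/2}-\frac14q''q^{-3/2}$, an integration by parts and the inequality $q''\le\frac53q'$ give
\[
\int_y^\infty|aa''|\,dx\le\frac5{24}\frac{q'(y)}{q(y)^{3/2}}+\frac{11}{24}\int_y^\infty\frac{q''}{q^{3/2}}\,dx\le\frac2{\sqrt{q(y)}}\le\frac2B .
\]
Hence $Q\le e^{2/B}/\pi$ on $[y,\infty)$.

Next let $F=u'^2+qu^2$. At $x=y$ this equals $\sqrt q\,[z_1^2+(z_2-\theta z_1)^2]$, with $\theta=q'/4q^{3/2}\le1/2B$. So $F(y)\le(1+\theta)^2Q(y)\sqrt{q(y)}\le\sqrt{q(y)}$. Since $F'=q'u^2\ge0$ for $x\ge1$,
\begin{equation}
F\le\sqrt{q(y)}\ \text{ on }[1,y],\qquad u^2\le4\sqrt{q(y)}\ \text{ on }[b,y]. \label{Fb}
\end{equation}
The second bound holds because $|u(y)|\le q(y)^{-1/4}$, while $|u'|\le q(y)^{1/4}$ on the unit interval $[b,y]$.

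\emph{Proof of (\ref{in}).} If $E\le0$, then $q\le0$ on $[0,b]$, so $|u|$ is convex and increasing there. For $x\le1$, (\ref{qb}) and (\ref{Fb}) give $u(x)^2\le u(b)^2/b^2\le7B$.

If $E>0$, let $m^2=|q|+1$ and $\mathcal E=u'^2+m^2u^2$. By (\ref{Fb}), $\mathcal E(1)\le5\sqrt{E+3B^2}$. On $[0,1]$,
\[
\frac{|\mathcal E'|}{\mathcal E}\le\frac{|m^2-q|}m+|(\ln m^2)'|\le2\sqrt W+1+|(\ln m^2)'| .
\]
The function $m^2$ has at most four monotone pieces on $[0,1]$. On each, $\ln m^2$ changes by at most $\ln(1+B^2U_{\max})\le\ln B^2$. Therefore $\mathcal E(x)\le eB^8\mathcal E(1)\exp(2\int_x^1\sqrt W)$. Finally $u^2\le\mathcal E/m^2$ and $E+3B^2\le4B^2m^2$, so $u^2\le10eB^9\exp(2\int_x^1\sqrt W)$. With (\ref{ints}) and $10e<30$, this is (\ref{in}).

\emph{Proof of (\ref{out}).} We always have $F(1)\ge0$. This is clear for $E>0$. For $E\le0$ it follows from $(u'^2+Eu^2)'=2Wuu'\ge0$ on $[0,1]$. Thus
\[
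\tfrac43B^2\int_1^yxu^2dx\le\int_1^yq'u^2dx=F(y)-F(1)\le\sqrt{q(y)} .
\]
If $E\le0$, then $u^2$ increases on $[1,b]$, so $\int_1^yxu^2dx\ge\frac b2\int_1^yu^2dx$, and (\ref{qb}) gives $\int_1^yu^2dx\le3/B$. If $0<E\le B^2$, the same bound follows from $q(y)\le4B^2$. If $E>B^2$, it follows from $u^2\le F/E\le2/B$ on $[1,2]$. Beyond $y$ we have $u^2\le Q/\sqrt q$, so by (\ref{qb}) the rest of the integral is at most
\[
\frac{e^{2/B}}{\pi B}\sqrt{\frac32}\,\operatorname{arccosh}\frac Xb\le\frac{0.42}B\ln2X .\qedhere
\]
\end{proof}

The $u_E$ are not normalizable. To build wave packets, let $B\ge2000$, choose $\varepsilon$ with $\sqrt{20/B}\le\varepsilon\le1/10$, and put a wall at $x_1=(1-2\varepsilon)^{3/4}$, just inside the outer edge of the barrier. Let $A_0$ be $-\partial_x^2+W$ on $(0,x_1)$ with Dirichlet conditions. Call its real normalized eigenfunctions $\phi_n$, extended by zero, and its eigenvalues $\lambda_n$. The \emph{trapped subspace} $\mathcal T$ is spanned by the $\phi_n$ with $\lambda_n\le\varepsilon B^2$.

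This space is not empty. Functions $\sin(n\pi x/\ell)$ supported on $(0,\ell)$, with $\ell=(3\varepsilon/4)^{3/2}$, show by the min-max principle that $\lambda_n\le(n\pi/\ell)^2+\frac34\varepsilon B^2$. Also $\lambda_n\ge n^2\pi^2$, since $W\ge0$. Hence
\begin{equation}
2\le\lfloor\varepsilon^2B/10\rfloor\le\dim\mathcal T\le B\sqrt\varepsilon/\pi . \label{dim}
\end{equation}

The wall only serves to choose initial states, which will evolve with the true operator $A$. The next lemma says that they are slow to notice its removal.

\begin{lemma}\label{l2}
For every unit vector $\chi\in\mathcal T$ and $\tau=\pm3HT/4B$,
\begin{equation}
\|e^{-i\tau A}\chi-e^{-i\tau A_0}\chi\|^2\le\Gamma|T|,\qquad\Gamma=HB^{13}e^{-(1-7\varepsilon)B}. \label{Gam}
\end{equation}
\end{lemma}

\begin{proof}
First take an eigenfunction $\phi\in\mathcal T$ with eigenvalue $\lambda$. Green's identity gives $(E-\lambda)\int u_E\phi\,dx=u_E(x_1)\phi'(x_1)$, so
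\begin{equation}
\begin{aligned}
\|(e^{-i\tau A}-e^{-i\tau\lambda})\phi\|^2&=\phi'(x_1)^2\int dE\,\frac{4\sin^2[(E-\lambda)\tau/2]}{(E-\lambda)^2}\,u_E(x_1)^2\\
&\le2\pi|\tau|\,\phi'(x_1)^2B^{10}e^{(2\varepsilon)^{3/2}B},
\end{aligned}\label{golden}
\end{equation}
by (\ref{in}). It remains to bound $\phi'(x_1)$.

Let $x_0$ be the smaller root of $U=\varepsilon$. Since $U(x_1)=2\varepsilon\sqrt{1-2\varepsilon}>\varepsilon$, we have $U\ge\varepsilon$ on $[x_0,x_1]$. Put $g(x)=B\int_0^x\sqrt{\max(U-\varepsilon,0)}\,dx'$. Multiplying the eigenvalue equation by $e^{2g}\phi$ and integrating gives Agmon's identity
\[
\int_0^{x_1}[(e^g\phi)']^2dx=\int_0^{x_1}(\lambda-W+g'^2)e^{2g}\phi^2dx .
\]
The integrand on the right is nonpositive on $[x_0,x_1]$, and $g=0$ on $[0,x_0]$, so the right side is at most $\lambda\le\varepsilon B^2$. Since $\phi(x_1)=0$, the Schwarz inequality gives $(e^g\phi)^2\le\varepsilon B$ at $x_1-1/B$. On $[x_0,x_1]$ the function $|\phi|$ is convex, so $|\phi'(x_1)|\le B|\phi(x_1-1/B)|$. Using $g'\le B\sqrt{U_{\max}}$, we obtain
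\[
\phi'(x_1)^2\le4\varepsilon B^3e^{-2g(x_1)} .
\]
Now $\sqrt{\max(U-\varepsilon,0)}\ge\sqrt U-\varepsilon/\sqrt U$, so by (\ref{ints}),
\[
2g(x_1)\ge B\left[1-(2\varepsilon)^{3/2}-\tfrac{3\pi}2\varepsilon\right].
\]
For $\varepsilon\le1/10$ we have $2(2\varepsilon)^{3/2}+\frac{3\pi}2\varepsilon<7\varepsilon$. Thus (\ref{golden}) is at most $8\pi\varepsilon|\tau|B^{13}e^{-(1-7\varepsilon)B}$.

For a general unit vector in $\mathcal T$, the triangle and Schwarz inequalities cost a factor $\dim\mathcal T$. By (\ref{dim}), the result is at most $6\varepsilon^{3/2}\Gamma|T|\le\Gamma|T|$.
\end{proof}

Note that (\ref{Gam}) is linear in $T$. A direct Duhamel estimate would be quadratic in $T$, and would lose half of the exponent in the lifetime.

\section{Trapping and escape}\label{s4}

Return now to the whole foam. Define $\mathcal T_j$ and $\Gamma_j$ for each interface as above, and let $\mathcal T_{\rm foam}=\bigotimes_j\mathcal T_j$. Call the evolution obtained by replacing each $A_j$ in (\ref{Sch}) with its walled version the \emph{confined} evolution.

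\begin{theorem}[Trapping]\label{t1}
Suppose every $B_j\ge2000$. Any state that starts in $\mathcal T_{\rm foam}$ is found there at time $T$ with probability at least $1-|T|\sum_j\Gamma_j$. If it is a product state, the probability of any outcome of any measurement at time $T$ differs from its value under the confined evolution by at most $(|T|\sum_j\Gamma_j)^{1/2}$.
\end{theorem}

\begin{proof}
We may assume $|T|\sum_j\Gamma_j\le1$. Let $\Pi_j$ project onto $\mathcal T_j$, and let $\mathcal U_j$ be the true evolution of interface $j$. The confined evolution preserves $\mathcal T_j$, so Lemma \ref{l2} gives
\[
\Pi_j\mathcal U_j^\dagger\Pi_j\mathcal U_j\Pi_j\ge(1-\Gamma_j|T|)\Pi_j .
\]
Inequalities between positive operators survive tensor products, and $\prod_j(1-\Gamma_j|T|)\ge1-|T|\sum_j\Gamma_j$. This proves the first claim.

Lemma \ref{l2} also shows that the squared overlap of the true and confined states of interface $j$ is at least $1-\Gamma_j|T|$. For a product state these overlaps multiply. The trace distance between two pure states with squared overlap $p$ is $\sqrt{1-p}$, which proves the second claim.
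\end{proof}

Could some cleverer state, perhaps a highly entangled one, do much better? It cannot.

\begin{theorem}[Escape]\label{t2}
Suppose $B_j\ge30$. For every state of the foam and every $\rho\ge R_j^*$,
\begin{align}
\int_{-\infty}^\infty dT\,\Prob(R_j\le R_j^*)&\le\frac9HB_j^{11}e^{B_j}, \label{dw1}\\
\int_{-\infty}^\infty dT\,\Prob(R_j^*\le R_j\le\rho)&\le\frac1H\left(34+7\ln\frac\rho{R_j^*}\right). \label{dw2}
\end{align}
\end{theorem}

\begin{proof}
The Hamiltonian is a sum, so the reduced density matrix of interface $j$ evolves by itself. By linearity it is enough to treat a pure state $\chi=\int c(E)u_E\,dE$ of that interface. Plancherel's theorem in $\tau$ gives
\[
\int d\tau\,|(e^{-i\tau A}\chi)(x)|^2=2\pi\int dE\,|c(E)|^2u_E(x)^2 .
\]
The time spent in an interval $I$ is therefore at most $(8\pi B_j/3H)\sup_E\int_Iu_E^2dx$. Apply (\ref{in}) with $I=[0,1]$, and (\ref{out}) with $X=(\rho/R_j^*)^{3/2}$.
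\end{proof}

We can now make (\ref{main}) precise. Let $T_*$ be the supremum of times $T_0$ for which some state satisfies $\Prob(R_j\le R_j^*\text{ for all }j)\ge1/2$ at every $T\in[0,T_0]$. Let $B=\min_jB_j$, and suppose $B\ge2000$. Choose $\varepsilon_j=\sqrt{20/B_j}$, so that $7\varepsilon_jB_j\le32\sqrt{B_j}$. The function $B^{13}e^{-B+32\sqrt B}$ is decreasing in this range, so Theorem \ref{t1} and (\ref{dw1}) give
\begin{equation}
\boxed{\,B-32\sqrt B-13\ln B-\ln2N\ \le\ \ln(HT_*)\ \le\ B+11\ln B+3\, .}\label{life}
\end{equation}

Equation (\ref{dw2}) also identifies the mechanism. Outside the barrier, an interface needs only a logarithmic number of Hubble times to pass any given radius, whatever $N$ is and however the expanding and contracting layers are arranged. Random signs can make the average expansion small, but it is the barrier that makes the foam last.

This distinction matters for the vacuum foams of \cite{Carlip2}. There $\dot f^2=w^2-\mathcal F(f)$, with $\mathcal F=1-\gamma/f-H^2f^2$, and the necks are minima of $f$ at the smaller positive root of $\mathcal F$. Between two necks lies a maximum of $f$, where $w=0$ and hence $\mathcal F\le0$. That sphere must lie at or beyond the larger root, the cosmological horizon, where $\ddot f=-\mathcal F'/2>0$. Classically it ends up inflating, whichever sign $\dot f$ starts with. The bulges of a long-lived foam must instead lie inside the barrier, and this requires dust.

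\section{Hiding $\Lambda$}\label{s5}

It remains to show that trapped foam has a small average expansion. Take the string of beads (\ref{bead}), with $B\ge2000$ and a common $\varepsilon$. Give interface $j$ the normalized wave packet $\sum_na_{jn}e^{i\vartheta_{jn}}\phi_n\in\mathcal T_j$. The amplitudes $a_{jn}$ are arbitrary, except that all bulges share one set and all necks another. The phases are independent and uniformly distributed. Under the confined evolution each packet oscillates at the frequencies $3H(\lambda_m-\lambda_n)/4B$, out of step with its neighbors. Probabilities below include the average over phases, which is trivial if each packet contains a single level.

\begin{theorem}[Hiding]\label{t3}
There is a constant $\bar V>0$, proportional to $N$, such that for all $T$ and all $\delta>0$,
\begin{align}
\Prob\left(|V_g/\bar V-1|>\delta\right)&\le\frac{10B^2}{N\delta^2}+\sqrt{N\Gamma|T|}, \label{h1}\\
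\Prob\left(|\dot V|>\delta H\bar V\right)&\le\frac{37B^4}{N\delta^2}+\sqrt{N\Gamma|T|}. \label{h2}
\end{align}
\end{theorem}

\begin{proof}
By Theorem \ref{t1}, the square roots cover the difference between the true and confined evolutions. Averaged over phases, the confined state is the time-independent product $\bigotimes_j\sum_n|a_{jn}|^2|\phi_n\rangle\langle\phi_n|$. We work in this state.

Write $V_g=\frac v2\sum_jY_j$, with $Y_j=|x_{j+1}^2-x_j^2|\le1$ and $v$ as in (\ref{Vdot}). The $Y_j$ have a common mean $\xi$, and we set $\bar V=Nv\xi/2$. Every unit vector $\chi\in\mathcal T$ satisfies
\begin{equation}
|\chi(x)|^2\le\|\chi\|\,\|\chi'\|\le B\sqrt\varepsilon . \label{sup}
\end{equation}
So with probability at least $1/2$, neighboring $x_j$ differ by at least $1/(4B\sqrt\varepsilon)$. Since $Y_j\ge(x_{j+1}-x_j)^2$, it follows that $\xi\ge1/(32\varepsilon B^2)$.

Only adjacent $Y_j$ are correlated, so the variance of $\sum_jY_j$ is at most $3N\langle Y_j^2\rangle\le3N\xi$. The relative variance of $V_g$ is thus at most $3/(N\xi)\le10B^2/N$, and Chebyshev's inequality gives (\ref{h1}).

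In a real eigenfunction $\phi\in\mathcal T$, the operator $i(x\partial+\partial x)$ has mean zero and mean square
\[
\|2x\phi'+\phi\|^2=4\|x\phi'\|^2-1\le4\varepsilon B^2 .
\]
By (\ref{Vdot}), $\dot V$ is a sum of $N$ independent terms of this kind, so $\langle\dot V^2\rangle\le9\varepsilon H^2v^2N$. Dividing by $(\delta H\bar V)^2$ gives $36\varepsilon/(N\xi^2\delta^2)\le37B^4/(N\delta^2)$, which proves (\ref{h2}).
\end{proof}

To see what this means, take $\Lambda\ell_P^2=1$, $w=10^{-3}$, and $\varepsilon=\sqrt{20/B}$. A trapped layer then has radius below $2\ell_P$ and length below $2000\ell_P$. From (\ref{bead}) and (\ref{Gam}), $B\approx4000$ and $\Gamma<10^{-800}H$. Let $N=10^{185}$, roughly the number of Planck volumes in the observable Universe, and let $HT\le10^{61}$, which covers its age. The probability that even one interface has escaped is below $10^{-550}$. The probability that the average expansion $|\dot V|/\bar V$ exceeds $10^{-61}H$, about the observed value, is below $10^{-46}$.

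Nothing here is finely tuned. Since $B$ grows as $1/w$, the elongation needed to hide a given $\Lambda$ for a time $T$ grows only as $\ln(NHT)$. Nor is the zigzag profile essential to (\ref{life}). Dividing all the slopes of any layered geometry by a large factor multiplies every $c_j$ by that factor and sends every $k_j$ to $1$.

One might worry about layers whose bounding spheres have crossed, for which $V$ and $V_g$ differ. These can be made as rare as we like. Put the necks in the lowest level, and give the bulges equal weights on all levels of $\mathcal T$. By (\ref{sup}), $\sum_n\phi_n(x)^2\le B\sqrt\varepsilon$, so by (\ref{dim}) the probability density of a bulge is at most $20\varepsilon^{-3/2}$. The trial function used for (\ref{dim}), with $\varepsilon$ replaced by $\sqrt{10/B}$, gives $\lambda_1\le\sqrt{10}\,B^{3/2}$. Since $U\ge2\varepsilon x$ on $(0,x_1)$, a neck has $\langle x\rangle\le1.6/(\varepsilon\sqrt B)$. In the confined state a given layer is therefore crossed with probability at most $32\varepsilon^{-5/2}B^{-1/2}$, which vanishes as $B\to\infty$ at fixed $\varepsilon$.

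How far should these results be trusted? They are theorems about (\ref{Sch}), and that equation rests on choices. The bounce at $R_j=0$ is imposed, not derived. The dust density may have either sign, and the kink at a neck carries negative surface energy. The layers are also a real cutoff: subdividing a fixed geometry lowers the $|c_j|$, and by (\ref{life}) it shortens the lifetime.

A different truncation gives a partial check. For a round bead, $f=a(T)\sin\psi$ and $w=\cos\psi$ with $0\le\psi\le\pi$, the Lagrangian (\ref{L1}) reduces exactly to a term of (\ref{L2}) with $c=3\pi/2$ and $k=1$. Theorems \ref{t1} and \ref{t2} thus apply as they stand to a chain of three-spheres touching at points, which has no steps in the interior of any bead. In that case $B=3\pi/\Lambda\ell_P^2$, Vilenkin's exponent \cite{Vilenkin}, and $B\ge4000$ still allows $\Lambda$ to be as large as $2\times10^{-3}\ell_P^{-2}$.

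Much is left to do. I have not treated nonspherical modes, and I have not shown that trapped states are the ones nature selects. A foam that holds still is also not yet a universe that expands slowly. At fixed $B$, (\ref{h2}) bounds the square of the average expansion by a multiple of $\Lambda/N$, the scaling suggested at the end of \cite{Carlip3}. But this is a fluctuation about zero, and whether any version of it can mimic the observed acceleration remains open.

\end{document}
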